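\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Minimax rates for Wasserstein deconvolution\\ with an arbitrary error distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a probability measure, in the Wasserstein metric $W_p$, from a sample blurred by additive errors with a known distribution. This distribution is arbitrary: it needs neither a density nor moments, and its characteristic function may vanish and may decay in any way. On the torus, in every dimension and for every $p\geq1$, we give a formula for the minimax risk. It is exact up to a logarithmic factor, for all sample sizes and with constants which do not depend on the error. For measures on a cube of $\R^d$, the same formula holds up to an arbitrarily small change of the cube, once the characteristic function is replaced by a two-point Hellinger modulus. There, the lower bound for $p>1$ requires a mild condition, which every bounded error satisfies. The logarithmic factor cannot be removed in general, but for $W_1$ it disappears under a weak regularity condition. Exact rates follow for errors with an atom, and for uniform errors on a ball, a sphere, a cube or the Cantor set.
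\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random vectors with a common unknown distribution $\mu$, and suppose that they are seen only through
\[
Y_i=X_i+\e_i,\qquad i=1,\dots,n.
\]
The errors $\e_i$ are independent of each other and of the $X_i$'s, and their distribution $\mu_\e$ is known. The variables take their values in $\R^d$ or in the torus $\T^d=\R^d/\Z^d$.

Our question is how well $\mu$ can be estimated, for a given $\mu_\e$, in the Wasserstein distance
\[
W_p(\mu,\nu)=\inf_\pi\Big(\int|x-y|^p\,\pi(dx,dy)\Big)^{1/p},\qquad 1\leq p<\infty,
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. This loss makes sense when $\mu$ is singular, and it controls the geometric features of $\mu$ \citep{CCSM11}. For this reason it was brought into deconvolution by \citet{CCDM11}. Denoting by $\cP(K)$ the set of all probability measures on a compact set $K$, we want to determine
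\[
\cR_{n,p}(K)=\inf_{\hat\mu}\sup_{\mu\in\cP(K)}\E\,W_p^p(\hat\mu,\mu).
\]

Since \citet{Fan91}, rates in deconvolution have been derived for one family of errors at a time, according to the decay of the characteristic function. For supersmooth errors, \citet{DM13} found the minimax Wasserstein rates under moment conditions; for Gaussian errors and bounded supports, see \citet{WY20}. For ordinary smooth errors of index $\beta>1/2$ on the line, \citet{DFM15} proved an upper bound of order $n^{-p/(2p+2\beta-1)}$ and a lower bound of order $n^{-p/(2\beta+1)}$, which agree when $p=1$. \citet{RS24} treated $W_1$ in $\R^d$ for errors with independent ordinary smooth coordinates, and \citet{Sc26} treated anisotropic product signals for errors of the same type. Characteristic functions with zeros have mainly been studied for density estimation, under assumptions on the structure of the zeros \citep{HM07,BG21}. Even the uniform distribution on an arc of the circle leads to Diophantine questions \citep{JR04}.

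In this paper we dispense with any classification of the errors. To each frequency $k\in\Z^d\setminus\{0\}$ we attach a number $I(k)$, which measures the information carried by one observation about the $k$-th Fourier coefficient of $\mu$. On the torus, $I(k)$ is the squared modulus of the $k$-th Fourier coefficient of $\mu_\e$. Put
\begin{equation}\label{eq:Psi}
\Psi_{n,p}=\inf_{N\geq1}\bigg\{\frac1{N^p}+\Big(\frac1n\sum_{0<|k|<N}\frac1{|k|^{2p}I(k)}\Big)^{1/2}\bigg\}\in(0,1],
\end{equation}
with the convention $1/0=\infty$. We prove that, for \emph{every} probability measure $\mu_\e$ on $\T^d$ and every $n$,
\begin{equation}\label{eq:main}
c\,\frac{\Psi_{n,p}}{\log^{p/2}(e/\Psi_{n,p})}\ \leq\ \cR_{n,p}(\T^d)\ \leq\ C\,\Psi_{n,p},
\end{equation}
where $c$ and $C$ depend on $d$ and $p$ only. On $\R^d$, the order of magnitude of the characteristic function turns out not to determine the rate (Section~\ref{sec:modulus}). We define $I(k)$ there by a two-point testing problem. Then \eqref{eq:main} holds for measures on a cube, with a slightly smaller cube in the upper bound and a slightly larger one in the lower bound. For $W_1$ this again needs no assumption. For $p>1$ the lower bound needs a mild condition, and its constant depends on the error. Roughly speaking, the number of observations needed to learn $\mu$ is a weighted sum of the numbers needed to learn its Fourier coefficients one at a time.

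Formulas like \eqref{eq:Psi} are classical for the quadratic loss over an ellipsoid in a Gaussian sequence model \citep{Pin80}. Three difficulties are specific to our problem. First, on $\R^d$ the Fourier coefficients need not have unbiased estimators. We obtain almost unbiased ones by duality, and remove the bias by inverting an almost diagonal system. Secondly, the usual lower bounds rest on localized bumps. These spread over many frequencies, and so are too easy to detect when $I$ is irregular. We use instead a prior with a prescribed spectrum, kept nonnegative by a log-concave barrier. Thirdly, for $p>1$ the difficult measures have gaps in their supports, and we must show that the error hides these gaps. The positivity constraint is a real obstruction: an example shows that \eqref{eq:main} is false without a logarithm.

Section~\ref{sec:single} defines $I(k)$. Upper bounds are given in Section~\ref{sec:upper} and lower bounds in Section~\ref{sec:lower}. The two propositions on which they rest are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we compute exact rates for several error distributions.

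\section{On the case of a single frequency}\label{sec:single}

We write $e_\xi(x)=\exp(2\pi i\langle\xi,x\rangle)$, and $\sigma^*(\xi)=\int e_\xi\,d\sigma$ for the Fourier transform of a finite measure $\sigma$. Absolutely continuous measures are identified with their densities, $\star$ denotes convolution, and $B(x,r)$ is an open ball. The Hellinger distance, defined by $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, satisfies
\begin{equation}\label{eq:H}
\int|dP-dQ|\leq2H(P,Q),\qquad H^2(P,Q)\leq\int\frac{(dP-dQ)^2}{dP+dQ}\leq2H^2(P,Q).
\end{equation}
Two settings are treated together.

\paragraph{The periodic setting.} The variables lie in $\T^d$, and $|x-y|$ is the geodesic distance. We put $K_0=K_1=K'=K_2=\T^d$ and
\[
I(k)=|\mu_\e^*(k)|^2 .
\]

\paragraph{The Euclidean setting.} The variables lie in $\R^d$. We fix $0<a_0<a_1<a_2\leq1/4$, as close together as we wish, and put $K_i=[-a_i,a_i]^d$. Since the error is arbitrary, the bound $1/4$ is only a choice of unit. It allows us to regard $K_2$ isometrically as a subset of $\T^d$. Let $\eta=\frac12\min(a_1-a_0,a_2-a_1)$ and $K'=K_1+[-\eta,\eta]^d$. Fix a smooth even probability density $\rho$, supported in $[-\eta,\eta]^d$, with $\rho^*\geq0$. Let $\delta\in(0,a_1]$ be any number such that
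\begin{equation}\label{eq:delta}
\delta\sum_{\ell\in\Z^d}(1+|\ell|)^{p+d}\rho^*(\ell)\leq\frac12 .
\end{equation}
For $k\in\Z^d\setminus\{0\}$, we define
\begin{equation}\label{eq:I}
I(k)=\inf\big\{H^2(\mu\star\mu_\e,\mu'\star\mu_\e):\ \mu,\mu'\in\cP(K_1),\ |(\mu-\mu')^*(k)|\geq\delta\big\}.
\end{equation}
Two suitable Dirac masses satisfy the constraint, so that $I(k)\leq2$.

\medskip

In both settings, $\lambda_i$ is the uniform probability density on $K_i$; note that $\lambda_i\geq1$ on $K_i$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $p$ and, in the Euclidean setting, on $a_0,a_1,a_2,\rho,\delta$. In particular they depend neither on $n$ nor on $\mu_\e$.

The two definitions of $I$ are consistent. On the torus, the infimum \eqref{eq:I} with $\delta=1$ lies between $|\mu_\e^*(k)|^2/4$ and $|\mu_\e^*(k)|^2$. This follows from \eqref{eq:H}, using the densities $1\pm\re e_k$ for the upper bound.

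\begin{lem}\label{lem:two}
We have $\cR_{n,p}(K_1)\geq cn^{-1/2}$. If $nI(k)<1$, then $\cR_{n,p}(K_1)\geq c|k|^{-p}$.
\end{lem}

\begin{proof}
By Le Cam's two-point method \citep[Chapter 2]{Tsy09}, $\cR_{n,p}(K_1)\geq cW_p^p(\mu,\mu')$ whenever $\mu,\mu'\in\cP(K_1)$ and $H^2(\mu\star\mu_\e,\mu'\star\mu_\e)\leq1/n$. For the first claim, put the masses $\frac12\pm\frac1{4\sqrt n}$ on two fixed points, in the two possible orders. For the second, use $W_p(\mu,\mu')\geq W_1(\mu,\mu')\geq|(\mu-\mu')^*(k)|/(2\pi|k|)$.
\end{proof}

\begin{lem}\label{lem:I}
In the Euclidean setting,
\begin{equation}\label{eq:Ilow}
I(k)\geq\frac{\delta^2}{16}\sup\Big\{|\mu_\e^*(\xi)|^2:\ \xi\in\R^d,\ |\xi-k|\leq\frac\delta{2\pi\sqrt d}\Big\}.
\end{equation}
Moreover, if $\mu_\e$ has an atom, then $\inf_kI(k)>0$.
\end{lem}

\begin{proof}
For $\mu,\mu'$ as in \eqref{eq:I}, the function $(\mu-\mu')^*$ is $\pi\sqrt d$-Lipschitz, and
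\begin{equation}\label{eq:FH}
|(\mu-\mu')^*(\xi)\,\mu_\e^*(\xi)|\leq2H(\mu\star\mu_\e,\mu'\star\mu_\e).
\end{equation}
This gives \eqref{eq:Ilow}. Suppose now that $\mu_\e$ has an atom and that $I(k_j)\to0$. Choose almost optimal pairs $(\mu_j,\mu_j')$. Along a subsequence, the complex measures $e_{k_j}(\mu_j-\mu'_j)$ converge weakly to a measure $\sigma$ on $K_1$, and $e_{k_j}$ converges weakly in $L^2(\mu_\e)$ to a function $w$. Then $|\sigma^*(0)|\geq\delta$, and $|w|=1$ at the atom. Applying \eqref{eq:FH} at $k_j+\xi$, we get $\sigma^*(\xi)(w\mu_\e)^*(\xi)=0$ for all $\xi$. The zeros of the analytic function $\sigma^*$ are nowhere dense. Hence $w\mu_\e=0$, a contradiction.
\end{proof}

\section{Upper bounds for $W_p$ with an arbitrary error}\label{sec:upper}

\subsection{Construction of the estimator}

We first build an almost unbiased estimator of each Fourier coefficient. The duality between Hellinger moduli and the estimation of linear functionals goes back to \citet{DL91}; see also \citet{PW19}. The additional point here is that translation invariance makes the bias almost diagonal.

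\begin{lem}\label{lem:psi}
There are complex functions $\psi_k$ and numbers $b_{k,\ell}$, defined for all $k\neq0$ with $I(k)>0$ and all $\ell\in\Z^d$, such that for every $\mu\in\cP(K_0)$,
\[
\E|\psi_k(Y_1)|^2\leq\frac C{I(k)},\qquad \E\psi_k(Y_1)=A_k(\mu):=\mu^*(k)+\sum_{\ell\in\Z^d}b_{k,\ell}\,\mu^*(k+\ell),
\]
and
\begin{equation}\label{eq:diag}
\sum_{\ell\in\Z^d}(1+|\ell|)^{p+d}\sup_k|b_{k,\ell}|\leq\frac12 .
\end{equation}
\end{lem}

\begin{proof}
In the periodic setting, take $\psi_k=e_k/\mu_\e^*(k)$ and $b_{k,\ell}=0$.

In the Euclidean setting, let $Q=\lambda_1\star\mu_\e$. The formula $T\psi(x)=\E\psi(x+\e_1)$ defines a contraction from $L^2(Q)$ to $L^1(\lambda_1)$. Let $B=(2/I(k))^{1/2}\geq1$, and let $w$ be the real or the imaginary part of $e_k$. We claim that, in the real space $L^1(\lambda_1)$, the distance from $w$ to the convex set $\{T\psi+s:\|\psi\|_{L^2(Q)}\leq B,\ s\in\R\}$ is less than $\delta/2$. If not, the Hahn--Banach theorem provides a function $f$ with $|f|\leq1$, $\int f\,d\lambda_1=0$ and
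\begin{equation}\label{eq:HB}
\int fw\,d\lambda_1\geq\frac\delta2+B\|F\|_{L^2(Q)},\qquad\text{where }F=\frac{d((f\lambda_1)\star\mu_\e)}{dQ}.
\end{equation}
The probability measures $(1\pm f)\lambda_1$ then satisfy the constraint in \eqref{eq:I}, so that $I(k)\leq2\|F\|_{L^2(Q)}^2$ by \eqref{eq:H}. The right side of \eqref{eq:HB} is therefore larger than $1$, which is impossible. This proves the claim.

The constant $s$ in such an approximation satisfies $|s|\leq B+2$, and it can be absorbed in $\psi$. Combining real and imaginary parts, we find a complex function $\psi$ with
\[
\|\psi\|_{L^2(Q)}\leq8B,\qquad\|T\psi-e_k\|_{L^1(\lambda_1)}\leq\delta .
\]
Put $\psi_k(y)=\int\psi(y+z)e_{-k}(z)\rho(z)\,dz$, with the value $0$ where the integral does not converge absolutely. If $x\in K_0$, then $x+\supp\rho\subset K_1$, and so
\[
\E|\psi_k(x+\e_1)|^2\leq\int\E|\psi(x+z+\e_1)|^2\rho(z)\,dz\leq\|\rho\|_\infty\|\psi\|^2_{L^2(Q)}\leq\frac C{I(k)}.
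\]
By Fubini's theorem, for $x\in K_0$,
\[
\E\psi_k(x+\e_1)=e_k(x)(1+g_k(x)),\qquad g_k=\rho\star\big(\I_{K_1}(e_{-k}T\psi-1)\big).
\]
The function $g_k$ is smooth and supported in $K'$, and $|g_k^*(\ell)|\leq\delta\rho^*(\ell)$. We expand it in a Fourier series and set $b_{k,\ell}=g_k^*(-\ell)$. Then \eqref{eq:diag} follows from \eqref{eq:delta}.
\end{proof}

Let $N\geq1$ be such that $I(k)>0$ for $0<|k|<N$, and let $\bar\psi_k=n^{-1}\sum_i\psi_k(Y_i)$. Our estimator is a measurable choice of
\begin{equation}\label{eq:est}
\hat\mu_n\in\mathop{\rm argmin}_{\nu\in\cP(K_0)}\ \sum_{0<|k|<N}\frac{|A_k(\nu)-\bar\psi_k|^2}{|k|^{2p}} .
\end{equation}
Such a choice exists, because the criterion is continuous and $\cP(K_0)$ is compact.

\subsection{A first upper bound for $W_p^p$}

\begin{prop}\label{prop:smooth}
For all $\mu,\nu\in\cP(\T^d)$ and all $N>0$,
\[
W_p^p(\mu,\nu)\leq C\bigg\{\frac1{N^p}+\Big(\sum_{0<|k|<N}\frac{|\mu^*(k)-\nu^*(k)|^2}{|k|^{2p}}\Big)^{1/2}\bigg\}.
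\]
\end{prop}

The proof is given in Section~\ref{sec:proofs}.

\begin{rem}
For $p=1$, inequalities of this form are due to \citet{BL21}. For $p>1$, \citet{BC25} bound $W_p$ by Fourier coefficients when one of the measures is bounded below, which we cannot assume. Proposition~\ref{prop:smooth} is closer in spirit to the inequality of \citet{Rio09}, which bounds $W_p^p$ on the line by the Zolotarev distance of order $p$.
\end{rem}

\subsection{Main upper bound}

\begin{theo}\label{theo:upper}
Let $\mu_\e$ be any probability measure, in either setting. For every $\mu\in\cP(K_0)$, the estimator \eqref{eq:est} satisfies
\[
\E W_p^p(\hat\mu_n,\mu)\leq C\bigg\{\frac1{N^p}+\Big(\frac1n\sum_{0<|k|<N}\frac1{|k|^{2p}I(k)}\Big)^{1/2}\bigg\}.
\]
Consequently $\cR_{n,p}(K_0)\leq C\,\Psi_{n,p}$.
\end{theo}

\begin{proof}
Let $h=\hat\mu_n-\mu$ and $Z^2=\sum_{0<|k|<N}|k|^{-2p}|\bar\psi_k-A_k(\mu)|^2$. By \eqref{eq:est} and Lemma~\ref{lem:psi},
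\[
\sum_{0<|k|<N}\frac{|A_k(h)|^2}{|k|^{2p}}\leq4Z^2,\qquad\E Z^2\leq\frac Cn\sum_{0<|k|<N}\frac1{|k|^{2p}I(k)} .
\]
Introduce the weights $\omega_k=(1+|k|)^{-p}(1+(|k|-N/2)_+)^{-d}$. They satisfy
\[
\omega_k\leq(1+|\ell|)^{p+d}\omega_{k+\ell},\qquad\sum_{|k|\geq N}\omega_k^2\leq CN^{-2p}.
\]
Since $|h^*|\leq2$, the quantity $\|h\|_\omega^2=\sum_k\omega_k^2|h^*(k)|^2$ is finite. We have $h^*(0)=0$, and $h^*(k)=A_k(h)-\sum_\ell b_{k,\ell}h^*(k+\ell)$ for $0<|k|<N$. Minkowski's inequality and \eqref{eq:diag} give
\[
\|h\|_\omega\leq2Z+\tfrac12\|h\|_\omega+CN^{-p}.
\]
Finally, $|k|^{-p}\leq2^p\omega_k$ for $0<|k|<N/2$. Proposition~\ref{prop:smooth}, applied with $N/2$, yields $W_p^p(\hat\mu_n,\mu)\leq C(N^{-p}+Z)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Main results}

For $p>1$ in the Euclidean setting we shall use the following condition: there is $\gamma\in(0,\eta)$ such that
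\begin{equation}\label{eq:G}
\mu_\e(B(y,\gamma))\leq(1-\gamma)\,\mu_\e(B(y,\eta))\qquad\text{for all }y\in\R^d .
\end{equation}

\begin{theo}\label{theo:lower}
The inequality
\[
\cR_{n,p}(K_2)\geq c\,\frac{\Psi_{n,p}}{\log^{p/2}(e/\Psi_{n,p})}
\]
holds for all $n\geq1$ in each of the following cases.
\begin{enumerate}
\item The setting is periodic, $p\geq1$, and $\mu_\e$ is arbitrary.
\item The setting is Euclidean, $p=1$, and $\mu_\e$ is arbitrary.
\item The setting is Euclidean, $p>1$, and $\mu_\e$ has an atom or satisfies \eqref{eq:G}. In this case only, $c$ may depend on $\mu_\e$.
\end{enumerate}
\end{theo}

\begin{rem}
Item 3 covers every compactly supported error. Indeed, if there is no atom, then $\sup_y\mu_\e(B(y,\gamma))\to0$ as $\gamma\to0$, while $\mu_\e(B(z,\eta/2))$ is bounded below for $z\in\supp\mu_\e$. It also covers symmetric log-concave densities, such as the Gaussian and Laplace ones: when $|y|\geq2\gamma$, compare $B(y,\gamma)$ with the ball moved by $2\gamma$ towards the origin.
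\end{rem}

\begin{rem}
The risk can be very sensitive to the size of the cube. Let $d=1$ and let $\e_1$ be uniform on $\{j/4:1\leq j\leq2n\}$. On $[-a,a]$ with $a<1/8$, $X_i$ is a function of $Y_i$, and the risk is $O(n^{-1/2})$. For $a=1/8$, the Dirac masses at $\pm a$ show that it is bounded below by a constant.

For a fixed error, the margin between $K_0$ and $K_2$ rarely affects the exponent. The function $a\mapsto\liminf_n(-\log\cR_{n,1}([-a,a]^d)/\log n)$ is monotone, hence continuous outside a countable set. By Theorems~\ref{theo:upper} and~\ref{theo:lower}, its value at any continuity point $a_1$ is $\lim_{\delta\to0}\liminf_n(-\log\Psi_{n,1}/\log n)$. In the examples of Section~\ref{sec:examples} the margin plays no role.
\end{rem}

For $W_1$, the logarithm disappears when the largest value of $1/I$ on a ball is comparable to its average.

\begin{theo}\label{theo:exact}
In either setting, assume that $I(k)>0$ for all $k\neq0$ and that, for some $A>0$,
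\begin{equation}\label{eq:R}
\max_{0<|k|\leq N}\frac1{I(k)}\leq\frac A{N^d}\sum_{0<|k|\leq N}\frac1{I(k)}\qquad\text{for all }N\geq1 .
\end{equation}
Then $\cR_{n,1}(K_2)\geq c\,\Psi_{n,1}/\sqrt{\log(e+A)}$ for all $n\geq1$.
\end{theo}

Without such an assumption, some power of the logarithm is needed.

\begin{theo}\label{theo:log}
In the periodic setting with $d=p=1$, there is a sequence of pairs $(n,\mu_\e)$ along which $\Psi_{n,1}\to0$ and
\[
\cR_{n,1}(\T)\leq C\,\Psi_{n,1}\Big(\frac{\log\log(1/\Psi_{n,1})}{\log(1/\Psi_{n,1})}\Big)^{1/4}.
\]
\end{theo}

\subsection{A prior with a prescribed spectrum}

Let $N\geq1$ and $m\in(0,1]$, and let $t=(t_k)_{0<|k|\leq N}$ be nonnegative numbers, not all zero. We call $(N,m,t)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
nm^2t_kI(k)\leq1\ \text{ for all }k,\qquad\Big(\sum_kt_k\Big)\log\Big(e+N^d\max_kt_k\Big)\leq1 .
\end{equation}

\begin{prop}\label{prop:prior}
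Let $(N,m,t)$ be admissible. There is a random smooth real function $f$, supported in $K'$, with $\int f=0$ and $|f|\leq1/2$, which has the following property. Given $f$, draw an $n$-sample from $(\lambda_2+mf)\star\mu_\e$. Let $f'$ be a conditionally independent copy of $f$ given this sample. Put $h=f-f'$, and let $\varphi$ solve $-\Delta\varphi=h$ on $\T^d$. Then
\begin{gather}
\E|h^*(k)|^2\geq c\,t_k\qquad\text{for }0<|k|\leq N,\label{eq:second}\\
\E\|h\|_4^4\leq C\Big(\sum_kt_k\Big)^2,\qquad\E\|\nabla\varphi\|_4^4\leq C\Big(\sum_k\frac{t_k}{|k|^2}\Big)^2.\label{eq:fourth}
\end{gather}
\end{prop}

The proof is given in Section~\ref{sec:proofs}. We now turn this proposition into two lower bounds on the risk.

\begin{lem}\label{lem:W1}
If $(N,m,t)$ is admissible, then $\cR_{n,1}(K_2)\geq c\,m\,(\sum_kt_k/|k|^2)^{1/2}$.
\end{lem}

\begin{proof}
Let $D$ be the supremum of $\int gh$ over the $1$-Lipschitz functions $g$ on $\T^d$. For any estimator $\hat\mu$, the pairs $(f,\hat\mu)$ and $(f',\hat\mu)$ have the same law. By the triangle inequality,
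\[
2\cR_{n,1}(K_2)\geq\E W_1(\lambda_2+mf,\lambda_2+mf')\geq m\,\E D .
\]
We bound $D$ from below by Lipschitz truncation, as \citet{AST19} do in the matching problem. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla\varphi|$. Then $|\nabla\varphi|\leq M$, $\|M\|_4\leq C\|\nabla\varphi\|_4$, and $|\varphi(x)-\varphi(y)|\leq C|x-y|(M(x)+M(y))$; see \citet{Haj96}. Hence, for $\tau>0$, there is a $C\tau$-Lipschitz function $\varphi_\tau$ on $\T^d$ which agrees with $\varphi$ on $\{M\leq\tau\}$. The gradients agree almost everywhere on this set, so that
\begin{align*}
\|\nabla\varphi\|_2^2&=\int h\varphi_\tau+\int_{M>\tau}\langle\nabla\varphi,\nabla\varphi-\nabla\varphi_\tau\rangle\\
&\leq C\tau D+C\int_{M>\tau}M^2\leq C\tau D+C\tau^{-2}\|\nabla\varphi\|_4^4 .
\end{align*}
Let $S^2=\sum_kt_k/|k|^2$. By Parseval's identity, \eqref{eq:second} and \eqref{eq:fourth}, we get $cS^2\leq C\tau\,\E D+C\tau^{-2}S^4$. Taking for $\tau$ a large multiple of $S$ gives $\E D\geq cS$.
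\end{proof}

For $p>1$ we need measures with gaps which the error fills in. We say that the error \emph{fills gaps at scale $N$, with constants $(J,\gamma)$}, where $\gamma\in(0,1]$, if there are at most $J$ pairs $(\chi_j,\nu_j)$ such that:
\begin{itemize}
\item the $\chi_j$ are $JN$-Lipschitz functions with values in $[0,1]$, and $\sum_j\chi_j=1$ on $K'$;
\item $\nu_j\in\cP(K_2)$, $\nu_j(\chi_j>0)=0$, and $\nu_j\star\mu_\e\geq\gamma\,\lambda_2\star\mu_\e$.
\end{itemize}

\begin{lem}\label{lem:gaps}
In the periodic setting, if $|\mu_\e^*(k)|\leq1/2$ for some $0<|k|\leq N$, then the error fills gaps at scale $N$ with constants $(10,1/7)$. In the Euclidean setting, under \eqref{eq:G}, it fills gaps at every scale $N\geq1$, with constants independent of $N$.
\end{lem}

\begin{proof}
In the periodic setting, for $1\leq j\leq10$, let $\chi_j(x)=(1-10\,{\rm dist}(\langle k,x\rangle-j/10,\Z))_+$, and let $\nu_j$ be uniform on $\{\chi_j=0\}$. The function $w_j(x)=\cos(2\pi(\langle k,x\rangle-j/10))$ exceeds $3/4$ on $\{\chi_j>0\}$, while $\E w_j(y-\e_1)\leq1/2$ for all $y$. Since $w_j\geq-1$, it follows that $P(\chi_j(y-\e_1)=0)\geq1/7$. Hence $\nu_j\star\mu_\e\geq1/7$.

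In the Euclidean setting, cover $K'$ by finitely many balls $B(x_j,\gamma)$ with $x_j\in K'$. Let $(\chi_j)$ be a smooth partition of unity on $K'$ subordinate to these balls, and let $\nu_j$ be uniform on $K_2\setminus B(x_j,\gamma)$. As $B(x_j,\eta)\subset K_2$, Condition \eqref{eq:G} gives $\mu_\e(y-(K_2\setminus B(x_j,\gamma)))\geq\gamma\,\mu_\e(y-K_2)$ for all $y$.
\end{proof}

\begin{lem}\label{lem:Wp}
If $(N,m,t)$ is admissible and the error fills gaps at scale $N$, then
\[
\cR_{n,p}(K_2)\geq c\,m\,N^{-p}\Big(\sum_kt_k\Big)^{p/2},
\]
where $c$ also depends on $(J,\gamma)$.
\end{lem}

\begin{proof}
Let $\mu_{j,f}=(1-\frac{\gamma m}2)\nu_j+\frac{\gamma m}2(\lambda_2+f)\in\cP(K_2)$. The measure
\[
\mu_{j,f}\star\mu_\e-\frac\gamma2(\lambda_2+mf)\star\mu_\e=\Big(1-\frac{\gamma m}2\Big)\nu_j\star\mu_\e-\frac\gamma2(1-m)\,\lambda_2\star\mu_\e
\]
is nonnegative and does not depend on $f$. Take the sample of Proposition~\ref{prop:prior}. Keep each point with probability $\gamma/2$, and otherwise replace it by a draw from this measure, normalized. This produces an $n$-sample from $\mu_{j,f}\star\mu_\e$ without using $f$. For any estimator $\hat\mu$ computed from it, $(f,\hat\mu)$ and $(f',\hat\mu)$ have the same law. Therefore
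\begin{equation}\label{eq:copies}
\E W_p(\mu_{j,f},\mu_{j,f'})\leq2\,\cR_{n,p}(K_2)^{1/p}.
\end{equation}

Let $V$ be the heat kernel on $\T^d$ with $V^*(k)=\exp(-|k|^2/N^2)$, and let $g=V\star{\rm sign}(V\star h)$. In the Euclidean setting we regard $g$ as a periodic function on $\R^d$. Then $|g|\leq1$, $g$ is $CN$-Lipschitz, and $\int gh=\|V\star h\|_1$. Put $\Sigma=\sum_kt_k$. By \eqref{eq:second}, H\"older's inequality and \eqref{eq:fourth},
\[
c\Sigma\leq\E\|V\star h\|_2^2\leq(\E\|V\star h\|_1)^{2/3}(C\Sigma^2)^{1/3},
\]
so that $\E\int gh\geq c\sqrt\Sigma$.

The function $\chi_jg$ is $CN$-Lipschitz and vanishes outside $\{\chi_j>0\}$. This set has mass at most $\gamma m/2$ under both $\mu_{j,f}$ and $\mu_{j,f'}$. H\"older's inequality for an optimal coupling gives
\[
\frac{\gamma m}2\int\chi_jgh=\int\chi_jg\,d(\mu_{j,f}-\mu_{j,f'})\leq CN(\gamma m)^{1-1/p}\,W_p(\mu_{j,f},\mu_{j,f'}).
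\]
Summing over $j$ and using \eqref{eq:copies}, we obtain $c\sqrt\Sigma\leq CNm^{-1/p}\cR_{n,p}(K_2)^{1/p}$.
\end{proof}

\subsection{Proofs of the lower bounds}

We write $v_k=1/(nI(k))\in[1/(2n),\infty]$ and $v(N)=\sum_{0<|k|\leq N}v_k$.

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Write $\Psi=\Psi_{n,p}$, $\cR=\cR_{n,p}(K_2)$ and $s(N)=\min(1,v(N))^{1/2}$. Define $N_0>2$ by $N_0^{-p}=2^{-p-1}\Psi$, and let $L=\log(e+(2N_0)^d)\leq C\log(e/\Psi)$. We first show that
\begin{equation}\label{eq:scale}
N^{-p}\min\big(1,s(N)\sqrt L\big)\leq CL^{p/2}\,\cR=:\Gamma\qquad\text{for }1\leq N\leq2N_0 .
\end{equation}
Choose numbers $w_k\in[0,v_k]$, $0<|k|\leq N$, with sum $s(N)^2$. Put $t_k=w_k/(s(N)^2L)$ and $m=\min(1,s(N)\sqrt L)$. Then $\sum_kt_k=1/L$ and $(N,m,t)$ is admissible. So \eqref{eq:scale} follows from Lemma~\ref{lem:W1} if $p=1$, and from Lemma~\ref{lem:Wp} if Lemma~\ref{lem:gaps} applies.

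In the remaining cases $I(k)\geq c$ for all $0<|k|\leq N$; for an error with an atom this is Lemma~\ref{lem:I}. The left side of \eqref{eq:scale} is then at most
\[
C\sqrt L\,N^{-p}\min(1,N^d/n)^{1/2}\leq C\sqrt L\,\max(n^{-1/2},n^{-p/d}).
\]
Now $\cR\geq cn^{-1/2}$ by Lemma~\ref{lem:two}. Also $\cR\geq\cR_{n,1}(K_2)^p\geq cn^{-p/d}$, by Lemma~\ref{lem:W1} applied to the admissible triple $(n^{1/d},1,t)$ with $t_k=3^{-d}/(2n)$. Thus \eqref{eq:scale} holds in all cases.

Let $q$ be the least nonnegative integer such that $s(2^q)\sqrt L\geq1$ or $2^q\geq N_0$. Then $2^q\leq2N_0$ and $q\leq CL$. If $q=0$, then \eqref{eq:scale} gives $\Gamma\geq1\geq\Psi$. Otherwise it gives $2^{-(q-1)p}\leq2^p\Gamma+\Psi/2$, and $v(2^j)\leq4^{jp}\Gamma^2/L$ for $j<q$. Hence
\[
\sum_{0<|k|\leq2^{q-1}}\frac{v_k}{|k|^{2p}}\leq\sum_{j=0}^{q-1}4^{-(j-1)p}\,v(2^j)\leq C\Gamma^2 .
\]
Taking $N=2^{q-1}$ in \eqref{eq:Psi}, we get $\Psi\leq\Psi/2+C\Gamma$, which is the result.
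\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:exact}]
Let $N$ be the least real number in $[1,\infty)$ with $v(N)\geq1$. By \eqref{eq:R}, $v_k/v(N)\leq AN^{-d}$ for $0<|k|\leq N$. Applying \eqref{eq:R} to radii which increase to $N$, we also get $v_k\leq AN^{-d}$ for $0<|k|<N$. Put
\[
t_k=\frac{v_k}{2\log(e+A)}\Big(\I_{\{|k|<N\}}+\frac1{v(N)}\Big),\qquad0<|k|\leq N .
\]
Then $t_k\leq v_k$, $N^dt_k\leq A$ and $\sum_kt_k\leq1/\log(e+A)$. So $(N,1,t)$ is admissible. Moreover
\[
2\log(e+A)\sum_k\frac{t_k}{|k|^2}\geq\sum_{0<|k|<N}\frac{v_k}{|k|^2}+\frac1{N^2}\geq\frac12\Psi_{n,1}^2,
\]
and Lemma~\ref{lem:W1} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:log}]
Fix $q\geq2$. Let $N=4^{q+1}$, $k_j=N+4^j$ and $S=\{k_1,\dots,k_q\}$. Let $S'$ be the set of integers $k\notin S\cup(-S)$ with $0<|k|\leq N^2$. A relation $\sum_jc_jk_j=0$ with integers $|c_j|\leq2$ forces $\sum_jc_j=0$, then $\sum_jc_j4^j=0$, and then $c=0$. It follows that every sum $\sum_j\pm k_j$ over at least two distinct indices belongs to $S'$.

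Let $\mu_\e^*(0)=1$, and let $\mu_\e^*$ be equal to $\sqrt{q/n}$ on $\pm S$, to $n^{-1/4}$ on $S'$, and to $0$ elsewhere. As $n\to\infty$, this defines a probability density which tends to $1$ uniformly. Below, $o(1)$ refers to this limit, with $q$ fixed, and is uniform in $\mu$. Since $v_k=1/q$ on $\pm S$ and $v_k=o(1)$ on $S'$, we have $c/N\leq\Psi_{n,1}\leq C/N$ for large $n$.

Let $\bar\psi_k$ be as in \eqref{eq:est}, and $Z=(\bar\psi_k-\mu^*(k))_{k\in S}$. Let $\hat\mu$ minimize $\sum_{k\in S}|\nu^*(k)-\bar\psi_k|^2$ over the $\nu\in\cP(\T)$ such that $\max_{k\in S'}|\nu^*(k)-\bar\psi_k|\leq n^{-1/8}$. If there is no such $\nu$, let $\hat\mu$ be arbitrary. By Chebyshev's inequality, the event $\Omega$ that $\mu$ satisfies the constraint has probability $1-o(1)$. On $\Omega$, the measure $h=\hat\mu-\mu$ satisfies
\[
\max_{k\in S'}|h^*(k)|\leq2n^{-1/8},\qquad\sum_{k\in S}|h^*(k)|^2\leq2\re\sum_{k\in S}\overline{Z_k}\,h^*(k).
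\]
Let $z=Z/\|Z\|_\infty$, with $z=0$ if $Z=0$. Consider the Riesz product $R=\prod_{k\in S}(1-\re(\overline{z_k}e_k))\geq0$. Its terms of order at least two have frequencies in $S'$. So, on $\Omega$,
\[
-\int R\,d\mu\leq\int R\,dh=-\re\sum_{k\in S}\overline{z_k}\,h^*(k)+o(1),
\]
and therefore $\sum_{k\in S}|h^*(k)|^2\leq2\|Z\|_\infty(\int R\,d\mu+o(1))$.

The density of $Y_1$ tends to $1$ uniformly. By Lindeberg's theorem, along any sequence of measures $\mu$, the vector $\sqrt q\,Z$ converges in law to a standard complex Gaussian vector, and its second moments are bounded. Hence $\E\|Z\|_\infty\leq C\sqrt{\log q/q}+o(1)$. The constant term of $R$ is $1$. Each other Fourier coefficient of $R$ is a bounded function of $Z$, continuous away from $0$ and odd in some coordinate. Hence $\E\int R\,d\mu=1+o(1)$. By Proposition~\ref{prop:smooth} with cutoff $N^2$ and the Cauchy--Schwarz inequality,
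\[
\E W_1(\hat\mu,\mu)\leq\frac C{N^2}+\frac CN\Big(\frac{\log q}q\Big)^{1/4}+o(1).
\]
For each $q$ we take $n$ large enough. As $q$ is of order $\log(1/\Psi_{n,1})$, the theorem follows.
\end{proof}

\section{Proofs of Propositions \ref{prop:smooth} and \ref{prop:prior}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:smooth}}

Let $U$ be a random vector with a Schwartz density whose Fourier transform is supported in $B(0,1)$. Convolution with the law of $U/N$ moves a measure by at most $C/N$ in $W_p$. It is therefore enough to prove that, for densities which are trigonometric polynomials,
\begin{equation}\label{eq:Hp}
W_p^p(\mu,\nu)\leq C\Big(\sum_{k\neq0}|k|^{-2p}|\mu^*(k)-\nu^*(k)|^2\Big)^{1/2}.
\end{equation}
For $p=1$ this follows from the Kantorovich--Rubinstein formula and Parseval's identity. Let $p>1$. By Kantorovich duality \citep[Theorem 5.10]{Vil08}, $W_p^p(\mu,\nu)$ is the supremum of $\int\phi\,d\mu-\int\psi\,d\nu$ over continuous functions with
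\begin{equation}\label{eq:dual}
\phi(x)-\psi(y)\leq|x-y|^p .
\end{equation}
Subtracting a small constant from $\phi$, we may assume that $\phi<\psi$. We shall find a smooth function $g$ with $\phi\leq g\leq\psi$ and $\sum_k|k|^{2p}|g^*(k)|^2\leq C$. Since $\int\phi\,d\mu-\int\psi\,d\nu\leq\int g\,d(\mu-\nu)$, this proves \eqref{eq:Hp}. If $\max\phi\leq\min\psi$ a constant will do, so we assume the contrary.

\paragraph{Construction of $g$.} Let $r(x)$ be the largest radius $r$ such that $\sup_{B(x,r)}\phi\leq\inf_{B(x,r)}\psi$. The function $r$ is $1$-Lipschitz, with values in $(0,\sqrt d/2]$. The ball $B(x,2r(x))$ contains points $x',x''$ with $\phi(x')>\psi(x'')$. Put $b(x)=\psi(x'')$. By \eqref{eq:dual}, for all $y$,
\begin{equation}\label{eq:b}
\phi(y)\leq b(x)+(|x-y|+2r(x))^p,\qquad\psi(y)\geq b(x)-(|x-y|+2r(x))^p .
\end{equation}
The second inequality at $y=z''$, and symmetry, give $|b(x)-b(z)|\leq(|x-z|+2r(x)+2r(z))^p$. Let $\tilde b(x)$ be the point nearest to $b(x)$ in the interval $[\sup_{B(x,r(x))}\phi,\ \inf_{B(x,r(x))}\psi]$. By \eqref{eq:b}, $|\tilde b(x)-b(x)|\leq(3r(x))^p$.

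We glue these constants with a Whitney partition of unity. Let $\tilde r=r/(2\sqrt d)$, and take a maximal family of points $z_i$ such that the balls $B(z_i,\tilde r(z_i)/5)$ are disjoint. It is finite, and the balls $B(z_i,\tilde r(z_i)/2)$ cover $\T^d$. On $B(z_i,\tilde r(z_i))$ the ratio $r/r(z_i)$ lies in $[1/2,3/2]$, so these balls have bounded overlap by comparison of volumes. Hence there is a smooth partition of unity $(\zeta_i)$ subordinate to them, with $|\partial^\alpha\zeta_i|\leq C_\alpha r(z_i)^{-|\alpha|}$. Put $g=\sum_i\tilde b(z_i)\zeta_i$. Then $\phi\leq g\leq\psi$, and for $|\alpha|\geq1$,
\begin{equation}\label{eq:dg}
|\partial^\alpha g(x)|=\Big|\sum_i(\tilde b(z_i)-b(x))\,\partial^\alpha\zeta_i(x)\Big|\leq C_\alpha\,r(x)^{p-|\alpha|}.
\end{equation}

\paragraph{Control of the Sobolev norm.} Fix an integer $q>p$, and let $D_y^q$ be the $q$-th finite difference with step $y$. By Parseval's identity and scaling, $\sum_k|k|^{2p}|g^*(k)|^2$ is a constant multiple of
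\[
\int_{\T^d}\int_{\R^d}\frac{|D_y^qg(x)|^2}{|y|^{d+2p}}\,dy\,dx .
\]
If $|y|\leq r(x)/(2q)$, then \eqref{eq:dg} gives $|D_y^qg(x)|\leq C|y|^qr(x)^{p-q}$, and this region contributes at most $C$. Otherwise $r(x+sy)\leq3q|y|$ for $0\leq s\leq q$, and \eqref{eq:dg} with $|\alpha|=1$ gives
\[
|D_y^qg(x)|^2\leq C|y|^2\int_0^q\big(r^{2p-2}\I_{\{r\leq3q|y|\}}\big)(x+sy)\,ds .
\]
By translation invariance, this second region contributes at most
\[
C\int_{\T^d}r(x)^{2p-2}\int_{|y|\geq r(x)/(3q)}|y|^{2-2p-d}\,dy\,dx\leq C,
\]
because $p>1$. \qed

\subsection{Proof of Proposition \ref{prop:prior}}

Let $\Lambda=\{k:t_k>0\}$, $\Sigma=\sum_kt_k$ and $\tau=N^d\max_kt_k$.

\paragraph{The perturbations.} For each $k\in\Lambda$ we construct a smooth real function $u_k$, supported in $K'$, such that $\int u_k=0$ and
\begin{gather}
|u_k^*(k)|\geq c,\qquad|u_k^*(\ell)|\leq C(1+|\ell-k|)^{-2d-2}+C(1+|\ell+k|)^{-2d-2},\label{eq:u1}\\
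\int\frac{(u_k\star\mu_\e)^2}{\lambda_2\star\mu_\e}\leq\frac C{nm^2t_k},\label{eq:u2}
\end{gather}
where $0/0=0$. In the periodic setting, $u_k=\re e_k$ will do, by \eqref{eq:adm}.

In the Euclidean setting, \eqref{eq:adm} allows us to choose $\mu,\mu'$ as in \eqref{eq:I} such that $P=\mu\star\mu_\e$ and $P'=\mu'\star\mu_\e$ satisfy $H^2(P,P')\leq2/(nm^2t_k)$. Put $u_k=(\rho\re e_k)\star(\mu-\mu')$. Then
\[
u_k^*(\ell)=\tfrac12\big(\rho^*(\ell-k)+\rho^*(\ell+k)\big)(\mu-\mu')^*(\ell),
\]
which gives \eqref{eq:u1} because $\rho^*\geq0$. With $F=d(P-P')/d(P+P')$, the Cauchy--Schwarz inequality gives
\[
(u_k\star\mu_\e)^2\leq\big(\rho\star(P+P')\big)\cdot\big(\rho\star(F^2(P+P'))\big).
\]
The first factor is at most $C\lambda_2\star\mu_\e$, since $\rho\star(\mu+\mu')\leq C\lambda_2$. The second has integral at most $2H^2(P,P')$ by \eqref{eq:H}. This proves \eqref{eq:u2}.

For a constant $\kappa\in(0,1]$ to be chosen, and $\theta\in\R^\Lambda$, let
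\[
f_\theta=\kappa\sum_{k\in\Lambda}\sqrt{t_k}\,\theta_ku_k .
\]

\paragraph{Reduction to finitely many constraints.} Let $\Pi$ be the projection on the frequencies $|\ell|\leq2N$. By \eqref{eq:u1}, $\|\Pi u_k\|_\infty\leq C$ and $\|u_k-\Pi u_k\|_\infty\leq CN^{-d}$. By Bernstein's inequality, there is a grid $\mathcal G$ with at most $CN^d$ points such that $\|\Pi f_\theta\|_\infty\leq2\max_{\mathcal G}|\Pi f_\theta|$. As $\Lambda$ has at most $CN^d$ elements,
\[
\|f_\theta\|_\infty\leq2\max_{x\in\mathcal G}|\Pi f_\theta(x)|+C\max_{k\in\Lambda}|\kappa\sqrt{t_k}\,\theta_k| .
\]
Multiplying the linear forms on the right side by a constant, we obtain at most $CN^d$ linear forms $L_i(\theta)=\sum_kL_{i,k}\theta_k$ such that
\begin{equation}\label{eq:L}
\|f_\theta\|_\infty\leq\tfrac12\max_i|L_i(\theta)|,\qquad L_{i,k}^2\leq C\kappa^2t_k .
\end{equation}
They include a nonzero multiple of each coordinate.

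\paragraph{The prior.} Let $b(x)=(1-(2|x|-1)_+^4)_+^4$. This function is even and of class $C^2$. It equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. On $(-1,1)$ the function $U=-\log b$ is convex, and $bU''\leq C\I_{\{|x|>1/2\}}$. We take $f=f_\theta$, where $\theta$ has the compactly supported density
\[
\pi(\theta)\propto e^{-|\theta|^2/2}\prod_ib(L_i(\theta)).
\]
By \eqref{eq:L}, $|f|\leq1/2$. Restricting a Gaussian measure to an intersection of slabs is a familiar device in convex geometry \citep{Glu89}. The smooth barrier serves to keep the Fisher information of each coordinate bounded.

Let $\pi_i$ be defined like $\pi$, with the $i$-th factor omitted. If $G$ is a bounded, even and log-concave function, then $\int e^{-|\theta-a|^2/2}G(\theta)\,d\theta$ is largest at $a=0$ \citep{And55}. Completing the square, we deduce that under $\pi$, and under each $\pi_i$,
\begin{equation}\label{eq:subg}
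\E\,e^{\langle a,\theta\rangle}\leq e^{|a|^2/2}\qquad\text{for all }a\in\R^\Lambda .
\end{equation}
In particular $\E\langle a,\theta\rangle^4\leq C|a|^4$. By \eqref{eq:u1} we have $\|u_k\|_\infty\leq C$. We also have
\[
\|\nabla\Delta^{-1}u_k\|_\infty\leq\sum_{\ell\neq0}\frac{|u_k^*(\ell)|}{|\ell|}\leq\frac C{|k|},
\]
because $|k|\leq|\ell|(1+|\ell\pm k|)$ for $\ell\neq0$. Since $f'$ has the same law as $f$, both bounds in \eqref{eq:fourth} follow.

\paragraph{Control of the information in the prior.} By \eqref{eq:subg} and \eqref{eq:L}, we can fix the constant $\kappa$ so small that
\[
\alpha_i:=\pi_i\big(|L_i|>\tfrac12\big)\leq2e^{-2/\Sigma}\leq\frac2{(e+\tau)^2}\leq\min\Big(\frac12,\frac1\tau\Big),
\]
where the second inequality is \eqref{eq:adm}. Therefore
\[
\E_\pi U''(L_i)=\frac{\E_{\pi_i}\big[(bU'')(L_i)\,\I_{\{|L_i|<1\}}\big]}{\E_{\pi_i}b(L_i)}\leq\frac{C\alpha_i}{1-\alpha_i}\leq\frac C\tau .
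\]
Write $\partial_k=\partial/\partial\theta_k$. Since $\pi$ is $C^2$ with compact support, $\int\partial_k^2\pi=0$. Hence
\begin{equation}\label{eq:Fisher}
\E_\pi(\partial_k\log\pi)^2=-\E_\pi\partial_k^2\log\pi=1+\sum_iL_{i,k}^2\,\E_\pi U''(L_i)\leq1+\frac{CN^dt_k}\tau\leq C .
\end{equation}

\paragraph{Conclusion.} We use the argument of the van Trees inequality \citep{GL95}. On the support of $\pi$, the density $q_\theta=(\lambda_2+mf_\theta)\star\mu_\e$ of one observation lies between $\frac12\lambda_2\star\mu_\e$ and $\frac32\lambda_2\star\mu_\e$. Its derivative $\partial_kq_\theta=m\kappa\sqrt{t_k}\,u_k\star\mu_\e$ is bounded by $C\lambda_2\star\mu_\e$ and has integral zero. By \eqref{eq:u2}, $n\int(\partial_kq_\theta)^2/q_\theta\leq C$. Together with \eqref{eq:Fisher}, this shows that the score
\[
S_k=\partial_k\log\Big(\pi(\theta)\prod_{j=1}^nq_\theta(Y_j)\Big)
\]
satisfies $\E S_k^2\leq C$. Let $T$ be any bounded complex function of the sample and of $(\theta_\ell)_{\ell\neq k}$. Integration by parts in $\theta_k$ gives $\E[(\theta_k-T)S_k]=-1$. Hence $\E|\theta_k-T|^2\geq c$.

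Now $f^*(k)-\E[f^*(k)\mid Y_1,\dots,Y_n]$ has the form $\kappa\sqrt{t_k}\,u_k^*(k)(\theta_k-T)$ for such a function $T$. By \eqref{eq:u1} its second moment is at least $ct_k$. The second moment of $h^*(k)$ is twice as large, and \eqref{eq:second} is proved. \qed

\section{Examples}\label{sec:examples}

In this section the error is fixed, the constants may depend on it, and $n\geq2$. We write $a\asymp b$ when $c\leq a/b\leq C$.

\subsection{Polynomial rates in $\R^d$}

Say that a probability measure $\nu$ on a Euclidean space has \emph{index} $\beta\geq0$ if the following two conditions hold.
\begin{enumerate}
\item For all $\xi$ and all $r>0$, $|\nu^*(\xi)|\leq C(1+|\xi|)^{-\beta}$ and $\sup_{B(\xi,r)}|\nu^*|\geq c_r(1+|\xi|)^{-\beta}$.
\item Outside a compact set, $\nu$ has a smooth density $g$, possibly zero, with $|\partial^\alpha g|\leq C_\alpha g$ for all $\alpha$.
\end{enumerate}
Zeros of $\nu^*$ are allowed. By the asymptotics of Bessel functions, and by analyticity for bounded $\xi$, the uniform distribution on a ball of $\R^d$ has index $(d+1)/2$. For $d\geq2$, the uniform distribution on a sphere has index $(d-1)/2$.

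\begin{cor}\label{cor:poly}
Suppose that the coordinates of $\e_1\in\R^d$ form independent blocks with indices $\beta_1,\dots,\beta_s$, and put $D=d+2\sum_j\beta_j$. Alternatively, suppose that $\mu_\e$ has an atom, and put $D=d$. Then, for every cube $K=[-a,a]^d$ with $a>0$,
\[
\cR_{n,p}(K)\asymp\begin{cases}n^{-p/D}&\text{if }D>2p,\\ \sqrt{\log n/n}&\text{if }D=2\text{ and }p=1,\\ n^{-1/2}&\text{if }D<2p.\end{cases}
\]
If $D=2p>2$, the risk lies between $cn^{-1/2}$ and $C\sqrt{\log n/n}$.
\end{cor}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|}
\hline
Error distribution & $D$\\
\hline
Any distribution with an atom & $d$\\
Gamma or symmetrized Gamma of index $\beta$ ($d=1$) & $2\beta+1$\\
Uniform on a sphere ($d\geq2$) & $2d-1$\\
Uniform on a ball & $2d+1$\\
Uniform on $[-1,1]^d$ & $3d$\\
Independent Laplace coordinates & $5d$\\
\hline
\end{tabular}
\end{center}
\caption{The exponent $D$ of Corollary~\ref{cor:poly}.}
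\end{table}

\begin{proof}
The assumptions are invariant under dilation, so we may take $K=K_0$ for the upper bounds and $K=K_2$ for the lower bounds. If there is an atom, then $I(k)\asymp1$ by Lemma~\ref{lem:I}. In the other case we show that, for $\delta$ small enough,
\begin{equation}\label{eq:Iprod}
I(k)\asymp\prod_j(1+|k^{(j)}|)^{-2\beta_j},
\end{equation}
where $k^{(j)}$ is the $j$-th block of $k$. The lower bound is \eqref{eq:Ilow}.

For the upper bound, let $\phi$ be a nonzero product of smooth even functions of the coordinates, with values in $[0,1]$, supported in the interior of $K_1$. The $k$-th Fourier coefficients of the two densities $\lambda_1\pm\phi\sin(2\pi\langle k,\cdot\rangle)$ differ in modulus by $2\int\phi\sin^2(2\pi\langle k,\cdot\rangle)$, which is bounded below for $k\neq0$. So, for small $\delta$, \eqref{eq:H} gives
\[
I(k)\leq2\int\frac{|(\phi e_k)\star\mu_\e|^2}{\lambda_1\star\mu_\e}.
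\]
This integral factorizes over the blocks, and we may assume that there is only one. By Fourier inversion,
\[
\|(\phi e_k)\star\mu_\e\|_\infty\leq\int|\phi^*(\xi+k)\mu_\e^*(\xi)|\,d\xi\leq C(1+|k|)^{-\beta}.
\]
The numerator vanishes outside $\supp\phi+\supp\mu_\e$. On compact parts of this set the denominator is bounded below, since $y\mapsto\mu_\e(y-{\rm int}\,K_1)$ is positive and lower semicontinuous there. For $y$ outside a fixed compact set, repeated integration by parts gives $|(\phi e_k)\star\mu_\e(y)|\leq C(1+|k|)^{-\beta}\,\lambda_1\star\mu_\e(y)$. This proves \eqref{eq:Iprod}.

In both cases $\sum_{0<|k|\leq N}1/I(k)\asymp N^D$, and \eqref{eq:R} holds. Summation by parts shows that $\Psi_{n,p}$ is of order $n^{-p/D}$, $\sqrt{\log n/n}$ or $n^{-1/2}$, according as $D>2p$, $D=2p$ or $D<2p$. The upper bounds follow from Theorem~\ref{theo:upper}. The lower bounds follow from Theorem~\ref{theo:exact}, the inequality $\cR_{n,p}\geq\cR_{n,1}^p$, and Lemma~\ref{lem:two}.
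\end{proof}

\subsection{The decay of the characteristic function does not determine the rate}\label{sec:modulus}

Let $d=1$, and let $\nu_0$ be the exponential distribution on the negative half-line. It has index $1$, so its $W_1$ rate on $K_0$ is $n^{-1/3}$. Let $U$ have a smooth density supported in $[0,1]$, let $\nu_j$ be the law of $2j+2^{-j}U$ for $j\geq1$, and put
\[
\mu_\e=(1-\alpha)\nu_0+\alpha\sum_{j\geq1}2^{-j}\nu_j .
\]
We have $\sum_{j\geq1}2^{-j}|\nu_j^*(\xi)|\leq C(1+|\xi|)^{-1}$. For $\alpha>0$ small enough, it follows that $|\mu_\e^*|\asymp|\nu_0^*|$ on the whole line. However, for $\mu\in\cP(K_1)$ the measures $\mu\star\nu_j$, $j\geq0$, live on fixed disjoint intervals. Choosing $2^j\in[8|k|,16|k|)$ and applying \eqref{eq:FH} to $\nu_j$, we get
\[
I(k)\geq\frac{\alpha2^{-j}\delta^2}4\,|\nu_j^*(k)|^2\geq\frac c{|k|}.
\]
Theorem~\ref{theo:upper} gives $\cR_{n,1}(K_0)\leq C\sqrt{\log n/n}$, which is much smaller than $n^{-1/3}$. This is why \eqref{eq:I} cannot be replaced by a formula which sees only the order of magnitude of $|\mu_\e^*|$.

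\subsection{Cantor errors}

In the periodic setting with $d=1$, let $\mu_\e$ be the uniform measure on the triadic Cantor set, so that
\[
I(k)=\prod_{j\geq1}\cos^2(2\pi k3^{-j}).
\]
This error is singular, and $I(k)$ does not tend to zero. Nevertheless no polynomial rate is possible.

\begin{cor}
For every $p\geq1$, $\cR_{n,p}(\T)\asymp\exp\big(-p\sqrt{\log3\,\log n}\,\big)$.
\end{cor}

\begin{proof}
The distance from $4k3^{-j}$ to the odd integers is at least $3^{-j}$, so $|\cos(2\pi k3^{-j})|\geq3^{-j}$. If $|k|\leq3^q$, the product of the factors with $j\geq q+2$ is bounded below. Hence $I(k)\geq c\,3^{-(q+1)(q+2)}$. For large $n$, take $q=\lfloor\sqrt{\log_3n}\rfloor-\lceil p\rceil-2$. Then $n^{-1}\sum_{0<|k|<3^q}1/I(k)\leq C3^{-2pq}$, and Theorem~\ref{theo:upper} gives $\cR_{n,p}(\T)\leq C3^{-pq}$.

Conversely, let $q=\lceil\sqrt{\log_3n}\,\rceil+1$, and let $k=(3^q\pm1)/4$, with the sign which makes $k$ an integer. For $j\leq q$ we have $|\cos(2\pi k3^{-j})|\leq\frac\pi23^{-j}\leq3^{1-j}$. So $I(k)\leq3^{-q(q-1)}<1/n$, and Lemma~\ref{lem:two} gives $\cR_{n,p}(\T)\geq c\,3^{-pq}$.
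\end{proof}

\end{document}
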